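\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\bP}{\bar P}

\begin{document}

\begin{center}
{\Large\textbf{An elementary derivation of the finite-size boundary entropy\\ in bond percolation}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
De Gier, Jacobsen and Ponsaing found the generating function of boundary loops in critical bond percolation on a cylinder of even size and on a strip of any size. We give a short, self-contained proof of their formul\ae, normalisations included. On the cylinder, adding one row to the lattice forces a block of coefficients in a polynomial to vanish, and this determines the answer. On the strip, we check a known constant term expression directly against the Hamiltonian. The proof uses no inhomogeneous model, no $q$KZ equation, no Macdonald polynomials and no enumeration of alternating sign matrices or plane partitions.

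\tableofcontents

\section{Introduction}
The boundary entropy of a critical system \cite{AL} is read off from the overlap of its ground state with a boundary state. For bond percolation on the square lattice, with a weight $x$ on the loops that touch the boundary, this overlap was computed in finite size by de Gier, Jacobsen and Ponsaing \cite[Theorem~1]{dGJP}. Their theorem is the starting point of their comparison with conformal field theory.

The proof in \cite{dGJP} identifies the overlap with quantities evaluated in a series of earlier papers \cite{dGLS,ZJDF,Zeil07,FZJ,DFZJ,dGPZJ}, which are built around polynomial solutions of the quantum Knizhnik--Zamolodchikov ($q$KZ) equation. Here we prove the whole theorem from the definition of the model. The rest of this section fixes notation. Section~\ref{sec:summary} states the theorem and says which ingredients are borrowed, and Section~\ref{sec:proof} contains the proof.

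\subsection{The Temperley--Lieb loop model}
Let $L=2n$ or $L=2n+1$, with $n\ge1$. A link pattern is a non-crossing pairing of the sites $1,\dots,L$ by arcs. For odd $L$ one site, enclosed by no arc, stays unpaired. The set of link patterns is denoted $\LP_L$. An arc $(i,j)$ with $i<j$ \emph{opens} at $i$ and \emph{closes} at $j$. Its two ends have opposite parity.

The Temperley--Lieb generator $e_i$ pairs $i$ with $i+1$ and joins their former partners. If one of the two sites was unpaired, the partner of the other becomes unpaired. Percolation corresponds to loop weight $1$, so $e_i$ fixes any pattern that already contains $(i,i+1)$. On the cylinder $L$ is even and sites are read modulo $L$. The Hamiltonians are
\[
H^{\rm(per)}=\sum_{i=1}^{L}(1-e_i),\qquad H^{\rm(refl)}=\sum_{i=1}^{L-1}(1-e_i).
\]
Let $\alpha_0$ be the pattern with arcs $(1,2),\dots,(2n-1,2n)$. In both cases $-H$ generates a Markov chain in which $\alpha_0=e_1e_3\cdots e_{2n-1}\alpha$ can be reached from every $\alpha$. The kernel of $H$ is therefore one-dimensional. It is spanned by the ground state $\psi=\sum_\alpha\psi_\alpha|\alpha\rangle$, which we normalise by $\sum_\alpha\psi_\alpha=1$.

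\subsection{The boundary entropy generating function}
Draw $\alpha$ below the sites and $\alpha_0$ above them, and call the arcs of $\alpha_0$ \emph{caps}. Let $k_\alpha$ be the number of closed loops in this picture, and put $\langle\alpha_0|\alpha\rangle_x=x^{k_\alpha}$. The boundary entropy is $-\log F_L(x)$, where
\[
F_L(x)=\sum_{\alpha\in\LP_L}\psi_\alpha\,x^{k_\alpha}.
\]

\section{Summary of main results}\label{sec:summary}

\subsection{Exact finite size expressions}
\begin{theorem}[de Gier, Jacobsen and Ponsaing]\label{thm:main}
For all $n\ge1$,
\begin{align}
F^{\rm(per)}_{2n}(x)&=\sum_{k=1}^n\binom{n+k-2}{k-1}\frac{(2n-1)!\,(2n-k-1)!}{(3n-2)!\,(n-k)!}\,x^k,\label{eq:per}\\
F^{\rm(refl)}_{2n}(x)&=\prod_{k=0}^{n-1}\frac{(4k+3)!\,(4k+2)!}{(3k+2)(6k+3)!\,(2k+1)!}\
\det_{1\le i,j\le n}\left[\binom{i+j-2}{2j-i}+x\binom{i+j-2}{2j-i-1}\right],\label{eq:even}\\
F^{\rm(refl)}_{2n+1}(x)&=\prod_{k=0}^{n}\frac{(4k)!\,(4k+1)!}{(3k+1)(6k)!\,(2k)!}\
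\det_{1\le i,j\le n}\left[\binom{i+j-1}{2j-i}+x\binom{i+j-1}{2j-i-1}\right].\label{eq:odd}
\end{align}
\end{theorem}

\subsection{Method and earlier work}
\paragraph{The cylinder.}
The derivation of \eqref{eq:per} in \cite{dGJP} passes from deformed Macdonald polynomials \cite{dGLS} to constant terms, then to plane partitions \cite{ZJDF,Zeil07}, then to alternating sign matrices \cite{FZJ}, and ends with their refined enumeration \cite{Zeil96}. The same polynomial was found by Bethe ansatz in the XXZ chain of odd length \cite{RS}, which is linked to the loop model through the $q$KZ equation \cite{RSZJ}.

We replace these steps by Proposition~\ref{prop:row}, an identity for one row of the lattice acting on one link pattern. It is modelled on Baxter's $TQ$ relation \cite{Baxter}, and the two colours in its proof are the two projectors of the blob algebra \cite{MS}. The idea of determining a polynomial from a multiple zero and a set of missing coefficients is taken from Stroganov's treatment of square ice \cite{Strog}.

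\paragraph{The strip.}
In \cite{dGJP} the determinants are taken from \cite{dGPZJ}, which relies on the contour integral solution of the boundary $q$KZ equation by Di Francesco and Zinn-Justin \cite{DFZJ}. We keep two objects from that work: the coefficients $C_a$, and the constant terms to which the integrals reduce in the homogeneous limit. The properties of $C_a$ in Lemma~\ref{lem:C} are due to \cite{ZJDF,DFZJ}. Lemma~\ref{lem:AS} is a form of the identity conjectured in \cite{ZJDF} and proved inductively by Zeilberger \cite{Zeil07}; see also \cite{FZJ}. We give short proofs of both lemmas.

What we remove is the construction of the $q$KZ solution and its identification with the ground state. A dimension count and a first-order expansion in one variable take its place (Lemma~\ref{lem:span} and Proposition~\ref{prop:ground}). To our knowledge this verification and Proposition~\ref{prop:row} are new.

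\section{Exact expressions for finite size}\label{sec:proof}

\subsection{Boundary loops}
The following two facts are also noted in \cite{dGJP}.

\begin{lemma}\label{lem:loops}
Let $\alpha\in\LP_{2n}$.
\begin{enumerate}[label=(\alph*),nosep]
\item Exactly $k_\alpha$ arcs of $\alpha$ open at an odd site.
\item Closing $\alpha$ with the shifted caps $(2,3),\dots,(2n,1)$ gives $n+1-k_\alpha$ loops.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Delete an arc $(i,i+1)$ and use induction. If $i$ is odd, the arc forms a loop with a cap, and both numbers drop by one. If $i$ is even, the arc and the two adjacent caps contract to one cap, and neither number changes.

(b) Rename the sites $2,\dots,2n,1$ as $1,\dots,2n$. The arc at the old site $1$ still opens at an odd site, and the opening site of every other arc changes parity. Now apply (a).
\end{proof}

\subsection{Periodic boundaries}
Let $L=2n$. Consider a periodic row of $L$ faces, each filled with
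\[
\fA=\begin{tikzpicture}[baseline=7pt,scale=0.65]
\draw (0,0) rectangle (1,1);
\draw[thick] (0.5,0) to[out=90,in=180] (1,0.5);
\draw[thick] (0,0.5) to[out=0,in=270] (0.5,1);
\end{tikzpicture}
\ \text{(left--top, bottom--right)}
\qquad\text{or}\qquad
\fB=\begin{tikzpicture}[baseline=7pt,scale=0.65]
\draw (0,0) rectangle (1,1);
\draw[thick] (0.5,0) to[out=90,in=0] (0,0.5);
\draw[thick] (1,0.5) to[out=180,in=270] (0.5,1);
\end{tikzpicture}
\ \text{(left--bottom, top--right)}.
\]
Give $\fA$ the weight $-x$ and $\fB$ the weight $1$. The transfer matrix $T$ places the row on top of a link pattern and sums over its fillings. Closed loops, contractible or not, are erased.

We first recall why $T$ commutes with $H$, using Sutherland's telescoping argument \cite{Suth}. Look at the faces $i$ and $i+1$. Attaching $e_i$ above them turns each of $\fA\fA,\fB\fB,\fB\fA$ into $\fB\fA$. Attaching it below turns each of $\fA\fA,\fB\fB,\fA\fB$ into $\fA\fB$. The two remaining diagrams, $e_i$ above $\fA\fB$ and $e_i$ below $\fB\fA$, coincide. So in $e_iT-Te_i$ the two faces carry $(1-x+x^2)(\fB\fA-\fA\fB)$, that is,
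\[
e_iT-Te_i=(1-x+x^2)(T_{i+1}-T_i),
\]
where $T_i$ is the row with face $i$ fixed to be $\fA$ with weight $1$. Summing over $i$ gives $HT=TH$. Hence $T\psi$ is a multiple of $\psi$, and adding up components gives
\begin{equation}\label{eq:Tpsi}
T\psi=(1-x)^{2n}\psi .
\end{equation}
The reason for tying the face weights to the boundary weight $x$ is the following cancellation.

\begin{prop}\label{prop:row}
For every $\alpha\in\LP_{2n}$, with $k=k_\alpha$,
\begin{equation}\label{eq:row}
\langle\alpha_0|T|\alpha\rangle_x=(-1)^n\Big(x^{2n}(1-x)^{n+1-k}+x^{n+1-k}(x-1)^k\Big).
\end{equation}
\end{prop}
\begin{proof}
The left side is a sum over the fillings of a row between $\alpha$ and the caps, with a factor $x$ for each loop through a cap. Cut the row into $n$ cells, each made of a cap and the two faces below it. A cell has left and right side points $l,r$, and left and right bottom points $b,b'$. Its fillings are as follows.
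\[
\begin{array}{c|c|c|l}
\text{filling}&\text{weight}&\text{connections}&\text{the cap lies on}\\\hline
\fA\fA&x^2&(l\,b)(b'\,r)&\text{the strand at }l\\
\fB\fB&1&(l\,b)(b'\,r)&\text{the strand at }r\\
\fB\fA&-x&(l\,b)(b'\,r)&\text{a loop inside the cell}\\
\fA\fB&-x&(l\,r)(b\,b')&\text{the strand from }l\text{ to }r
\end{array}
\]
Erase the inner loop of $\fB\fA$ and change the weight of this filling to $-x^2$. The remaining loops depend only on the set $S$ of cells not filled with $\fA\fB$.

Colour each of these loops black, with weight $x$, or white, with weight $1-x$, and require loops through a cap to be black. Summing over colourings restores the correct loop weights $x$ and $1$. Now fix $S$ and the colouring, and sum over fillings instead. If $\lambda,\rho\in\{0,1\}$ indicate whether $l$ and $r$ are black, a cell contributes
\[
x^2\lambda+\rho-x^2\quad\text{if it is in }S,\qquad -x\lambda\rho\quad\text{otherwise}.
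\]
Both expressions vanish at $(\lambda,\rho)=(1,0)$. Since the row is periodic, all side points must have the same colour. Loops that avoid the side points are unconstrained and contribute $1$.

Suppose the side points are white. Then $S$ contains every cell, and the row closes $\alpha$ with the shifted caps. By Lemma~\ref{lem:loops}(b) the contribution is $(-x^2)^n(1-x)^{n+1-k}$.

Suppose they are black. The cells outside $S$ close their sites just as $\alpha_0$ does, and this leaves a link pattern $\alpha_S$ on $2|S|$ sites. Let $k(S)$ be the number of loops formed by $\alpha$ and $\alpha_0$ that use a cap in $S$, so that $k_{\alpha_S}=k(S)$. The strands through the side points close $\alpha_S$ with shifted caps, and so form $|S|+1-k(S)$ loops. This count also holds for $S=\emptyset$, when one loop winds around the cylinder. The contribution is
\[
\sum_S(-x)^{n-|S|}x^{|S|+1-k(S)}=(-1)^nx^{n+1}\sum_S(-1)^{|S|}x^{-k(S)} .
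\]
The last sum factorises over the $k$ loops formed by $\alpha$ and $\alpha_0$. For each loop, the empty subset of its caps gives $1$ and the non-empty subsets together give $-1/x$. The sum is therefore $(1-1/x)^k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:per}]
Since $1\le k_\alpha\le n$, the function $G(x)=(1-x)^{2n-1}F_{2n}(x)/x$ is a polynomial of degree at most $3n-2$. Average \eqref{eq:row} over $\psi$, use \eqref{eq:Tpsi}, and divide by $x(1-x)$:
\[
G(x)=(-1)^n\sum_\alpha\psi_\alpha\Big(x^{2n-1}(1-x)^{n-k_\alpha}-x^{n-k_\alpha}(x-1)^{k_\alpha-1}\Big).
\]
Thus $G$ has no term $x^j$ with $n\le j\le2n-2$, and its $n$th derivative $G^{(n)}$ is divisible by $x^{n-1}$. This derivative is also divisible by $(1-x)^{n-1}$ and has degree at most $2n-2$. So it is a constant multiple of $x^{n-1}(1-x)^{n-1}$.

As $G$ vanishes to order at least $n$ at $x=1$, Taylor's formula shows that $G(x)$ is proportional to $\int_1^x\big((x-t)\,t\,(1-t)\big)^{n-1}dt$. Substituting $t=1-s+sx$ and using $F_{2n}(1)=1$, we obtain
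\begin{equation}\label{eq:beta}
F^{\rm(per)}_{2n}(x)=\frac{(2n-1)!}{(n-1)!^2}\;x\int_0^1s^{n-1}(1-s)^{n-1}(1-s+sx)^{n-1}\,ds .
\end{equation}
By the beta integral, the coefficient of $x^k$ is
\[
\frac{(2n-1)!}{(n-1)!^2}\binom{n-1}{k-1}\frac{(n+k-2)!\,(2n-k-1)!}{(3n-2)!},
\]
which is the coefficient in \eqref{eq:per}.
\end{proof}

\subsection{Reflecting boundaries}
Put $N=\lceil L/2\rceil$. For odd $L$ we join the unpaired site to an extra site $2N=L+1$. For both parities the states are then the patterns in $\LP_{2N}$, acted on by $e_1,\dots,e_{L-1}$. We carry an indeterminate $\tau$, which is needed only for a dimension count and will then be set to $1$.

\subsubsection{Particle coordinates}
Define $[p]\in\mathbb Z[\tau]$, for $p\in\mathbb Z$, by
\begin{equation}\label{eq:cheb}
[0]=0,\qquad[1]=1,\qquad[p-1]+\tau[p]+[p+1]=0 .
\end{equation}
Note that $[-p]=-[p]$. A \emph{configuration} is a sequence of integers $0\le a_1\le\dots\le a_N\le2N$. We picture particle $l$ in the gap between the sites $a_l$ and $a_l+1$. The \emph{label} of an arc is the number of particles it encloses minus the number of other arcs it encloses, and $C_a(\alpha)$ is the product of $[\text{label}]$ over all arcs:
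\[
C_a(\alpha)=\prod_{(i,j)\in\alpha}\Big[\#\{l:i\le a_l<j\}-\tfrac{j-i-1}2\Big].
\]
Write $o(\alpha)$ for the increasing sequence of opening sites of $\alpha$, and $a\pm\epsilon_l$ for $a$ with $a_l$ replaced by $a_l\pm1$.

\begin{lemma}\label{lem:C}
Let $\alpha\in\LP_{2N}$.
\begin{enumerate}[label=(\alph*),nosep]
\item $C_{o(\alpha)}(\alpha)=1$, and $C_a(\alpha)\ne0$ implies $o(\alpha)_l\le a_l<2N$ for all $l$. In particular the square matrix $\big(C_{o(\gamma)}(\alpha)\big)_{\gamma,\alpha}$ is unitriangular.
\item Let $\tau=1$, let $a$ be strictly increasing, and let $1\le i<2N$. Then $C_a(e_i\alpha)=0$ if $i$ is not an entry of $a$, and $C_a(e_i\alpha)=(C_{a-\epsilon_l}+C_a+C_{a+\epsilon_l})(\alpha)$ if $i=a_l$.
\item Among the configurations with $a_l\in\{2l-1,2l\}$ for all $l$, exactly one has $C_a(\alpha)\neq0$. It has $C_a(\alpha)=1$, and its entry $a_l$ is odd precisely when an arc closes at $2l$.
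\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $a=o(\alpha)$ all labels are $1$. In general, if the arcs inside a given arc have positive labels, then its own label is non-negative. So $C_a(\alpha)\ne0$ forces all labels to be positive, by induction from the inside. The arcs opening at or after $o(\alpha)_l$ then enclose at least $N-l+1$ particles between them. This gives $a_l\ge o(\alpha)_l$, and for $l=1$ it also gives $a_N<2N$.

(b) If $i$ is not an entry, the arc $(i,i+1)$ of $e_i\alpha$ has label $0$. Let $i=a_l$, so that this label is $1$. If $(i,i+1)\in\alpha$, then $C_{a\pm\epsilon_l}(\alpha)=0$ and the claim holds. Otherwise only the two arcs of $\alpha$ at $i$ and $i+1$ are affected. If they lie side by side, with labels $p$ and $q$, the arc joining their other ends has label $p+q$. The claim becomes
\[
[p+1][q]+[p][q]+[p][q+1]=[p+q].
\]
This is true for $q=0$ and $q=-1$, and both sides satisfy the recurrence \eqref{eq:cheb} in $q$. If the two arcs are nested, with outer label $p$ and inner label $q$, the claim is $[p-1][q]+[p][q]+[p][q+1]=[p-q]$. This is the same identity with $p$ replaced by $-p$.

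(c) Each arc has one even end, say $2l$. If the arc closes there, its label is $1$ for $a_l=2l-1$ and $0$ for $a_l=2l$. If it opens there, the two values are exchanged.
\end{proof}

\begin{lemma}\label{lem:span}
Over $\mathbb Q(\tau)$, the functions $a\mapsto C_a(\alpha)$ form a basis of the space of functions $f$ on configurations that vanish when $a_1=0$ or $a_N=2N$ and satisfy
\begin{equation}\label{eq:collide}
f(\dots,i-1,i-1,\dots)+\tau f(\dots,i-1,i,\dots)+f(\dots,i,i,\dots)=0
\end{equation}
whenever the three arguments are configurations.
\end{lemma}
\begin{proof}
Moving a particle across site $i$ changes only the label of the arc at $i$, and changes it by one. So \eqref{eq:collide} holds for $C_a(\alpha)$ by \eqref{eq:cheb}. Lemma~\ref{lem:C}(a) gives the boundary conditions and linear independence. It remains to bound the dimension of the space by the Catalan number $|\LP_{2N}|=\binom{2N}N-\binom{2N}{N-1}$.

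Specialising $\tau$ cannot increase the rank of a linear system, so it suffices to prove the bound at $\tau=-2$. Identify $a$ with the monomial $y_{a_1}\cdots y_{a_N}$. The solutions are then the linear forms on the degree $N$ part of
\[
\mathbb Q[y_0,\dots,y_{2N}]\big/\big(y_0,\ y_{2N},\ (y_i-y_{i-1})^2\big)\ \cong\
\mathbb Q[z_1,\dots,z_{2N}]\big/\big(z_i^2,\ z_1+\dots+z_{2N}\big),
\]
where $z_i=y_i-y_{i-1}$ and $1\le i\le2N$. Let $U$ be the matrix of multiplication by $\sum z_i$, modulo the $z_i^2$, on square-free monomials. It adds a variable in all possible ways, and its transpose removes one. Hence $U^{t}U-UU^{t}=2N-2d$ in degree $d$, which is the standard commutation relation of the Boolean lattice. In degree $N-1$ the matrix $U^{t}U$ is thus positive definite, so $U$ is injective there. Its cokernel in degree $N$ has dimension $\binom{2N}N-\binom{2N}{N-1}$.
\end{proof}

\subsubsection{The ground state}
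For a variable $u$ put
\[
P=u(\tau+u),\qquad \bP=u^{-1}(\tau+u^{-1}),\qquad E=u+\tau+u^{-1},
\]
so that $1+P=uE$ and $1+\bP=E/u$. A subscript $l$ means $u=u_l$. For $a=(a_1,\dots,a_m)$ with $m\in\{n,N\}$, define
\[
I_a=\prod_{l=1}^m(1-u_l^2)(1+P_l)^{L-2m}\,u_l^{\,2l-1-a_l}\prod_{1\le l<r\le m}(P_r-P_l)(\bP_r-P_l).
\]
The exponent $L-2m$ is $0$ or $\pm1$, and $(1+P)^{-1}$ is expanded as a power series in $u$. We write $\CT$ for the constant term in all variables.

\begin{lemma}\label{lem:wall}
Suppose $a_m=L$. Then $\CT(E_mI_a)=0$. Moreover $\CT I_a=0$ if $m=n$, and $\CT I_a=\CT I_{(a_1,\dots,a_n)}$ if $m=n+1$.
\end{lemma}
\begin{proof}
The factors of $I_a$ that involve $u=u_m$ are $(u^{-1}-u)E^{L-2m}g$, where $g=\prod_{l<m}(P-P_l)(\bP-P_l)$. Being invariant under $u\mapsto1/u$, the factor $g$ is a polynomial in $E$. Its value at $E=0$ is $\prod_{l<m}(1+P_l)^2$. The constant term of $(u^{-1}-u)E^j$ is $0$ for $j\ge0$, by antisymmetry, and is $1$ for $j=-1$. All three claims follow.
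\end{proof}

\begin{prop}\label{prop:ground}
At $\tau=1$ there is a vector $\phi$ with $H^{\rm(refl)}\phi=0$ such that
\[
\sum_\alpha C_a(\alpha)\,\phi_\alpha=\CT I_a\qquad\text{for every configuration with }a_N\le L .
\]
\end{prop}
\begin{proof}
Keep $\tau$ generic at first. Put $f(a)=\CT I_a$ if $a_N\le L$, and $f(a)=0$ otherwise. We check the conditions of Lemma~\ref{lem:span}. If $a_1=0$, then $I_a$ contains only positive powers of $u_1$, so $f(a)=0$. If $a_N=2N$, then $f(a)=0$ by Lemma~\ref{lem:wall} for even $L$, and by definition for odd $L$.

Consider \eqref{eq:collide} with all entries at most $L$, and let $u,v$ be the variables of the two displayed positions. Since $v^2\big(\bP(v)-P(u)\big)=(1-uv)(1+\tau v+uv)$, the three expressions $I_a$ add up to
\[
(1+\tau u+uv)(1+\tau v+uv)\big(P(v)-P(u)\big)
\]
times a series symmetric in $u,v$. The sum is antisymmetric, so its constant term is zero. For odd $L$ there are further instances of \eqref{eq:collide}, which contain the entry $L+1$. They are either trivial or state that $f(\dots,L,L)=0$, and this follows by applying Lemma~\ref{lem:wall} twice.

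Hence $f(a)=\sum_\alpha C_a(\alpha)\phi_\alpha$ for some $\phi_\alpha\in\mathbb Q(\tau)$. By unitriangularity $\phi_\alpha\in\mathbb Z[\tau]$, so we may now set $\tau=1$.

Let $a$ be the sequence of opening sites of a link pattern. It is strictly increasing, with $a_1=1$ and $a_N\le L$. By Lemma~\ref{lem:C}(b),
\begin{equation}\label{eq:energy}
\sum_\alpha\phi_\alpha\sum_{i=1}^{L-1}C_a(e_i\alpha)=\sum_{l:\,a_l<L}\CT(E_lI_a)=\CT\big((E_1+\dots+E_N)I_a\big),
\end{equation}
where the last step uses Lemma~\ref{lem:wall} if $a_N=L$. Since $a_1=1$,
\[
I_a=I_a\big|_{u_1=0}\,\big(1+cu_1+O(u_1^2)\big),\qquad c=L-2N-\sum_{r=2}^N\Big(\frac1{P_r}+\frac1{\bP_r}\Big).
\]
At $\tau=1$ we have
\begin{equation}\label{eq:key}
\frac1P+\frac1{\bP}=\frac{1+u^3}{u(1+u)}=E-2 .
\end{equation}
So the constant term in $u_1$ of $(E_1+\dots+E_N)I_a$ is $I_a|_{u_1=0}$ times
\[
c+1+E_2+\dots+E_N=L-1 .
\]
Thus \eqref{eq:energy} equals $(L-1)f(a)$, which says that $\sum_\alpha C_a(\alpha)(H\phi)_\alpha=0$. By unitriangularity $H\phi=0$.
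\end{proof}

\subsubsection{The determinants}
From now on $\tau=1$. Put
\[
K_n=\prod_{l=1}^n(1-u_l^2)\prod_{l<r}(\bP_r-P_l),\qquad \Delta(P)=\prod_{l<r}(P_r-P_l),
\]
and define $\Delta(\bP)$ in the same way.

\begin{lemma}\label{lem:AS}
If $u_1\cdots u_nW$ is an antisymmetric polynomial in $u_1,\dots,u_n$, then
$\CT(WK_n)=\CT\big(W\prod_l\bP_l^{\,l-1}\big)$.
\end{lemma}
\begin{proof}
Let $\AS$ denote the signed sum over permutations of the variables. Write $\equiv$ for equality modulo monomials in which some exponent is at least $2$. Such a monomial times $W$ has no constant term. As $W$ is antisymmetric and $\AS\prod_l\bP_l^{\,l-1}=\Delta(\bP)$, it suffices to show that $\AS K_n\equiv\Delta(\bP)$.

We use induction from $n=0$. Group the permutations by the variable $u_k$ in the last position. The factor $(1-u_k^2)\prod_{l\ne k}(\bP_k-P_l)$ is a polynomial in the other variables, so we may apply the induction hypothesis to those variables. This gives
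\[
\AS K_n\equiv\Delta(\bP)\sum_{k=1}^n(1-u_k^2)\prod_{l\ne k}\frac{\bP_k-P_l}{\bP_k-\bP_l}=\Delta(\bP)\,(1-u_1^2\cdots u_n^2).
\]
The equality is the partial fraction expansion of $\prod_l(w-P_l)/(w-\bP_l)$ evaluated at $w=-1$, because $(1+P)/(1+\bP)=u^2$. Each term of the Vandermonde determinant $\Delta(\bP)$ omits one variable, so $u_1^2\cdots u_n^2\,\Delta(\bP)\equiv0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:even} and \eqref{eq:odd}]
Denote the determinants in these two formul\ae\ by $D_L(x)$. Sum the identity of Proposition~\ref{prop:ground} over $a_l\in\{2l-1,2l\}$ for $1\le l\le n$, with a factor $x$ for each odd choice. For odd $L$ take $a_{n+1}=L$, and remove this entry by Lemma~\ref{lem:wall}. By Lemmas~\ref{lem:C}(c) and \ref{lem:loops}(a), the coefficient of $\phi_\alpha$ in the sum is $x^{k_\alpha}$. (For odd $L$, completing $\alpha$ and $\alpha_0$ at the extra site creates one extra loop, which matches the unweighted odd entry $a_{n+1}$.) Lemma~\ref{lem:AS} now gives
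\begin{align*}
\sum_\alpha\phi_\alpha x^{k_\alpha}&=\CT\Big(K_n\,\Delta(P)\prod_{l=1}^n(x+u_l^{-1})(1+P_l)^{L-2n}\Big)\\
&=\det_{1\le i,j\le n}\CT\Big((x+u^{-1})(1+P)^{L-2n}P^{i-1}\bP^{\,j-1}\Big).
\end{align*}
Here $P^{i-1}\bP^{\,j-1}=(1+u)^{i+j-2}u^{i-2j+1}$, so for even $L$ this is the matrix in \eqref{eq:even}.

The matrix in \eqref{eq:odd} has entries $M_{ij}=\CT\big((x+u^{-1})(1+u)P^{i-1}\bP^{\,j-1}\big)$, and this expression vanishes for $j=0$. Since $1+P=(1+u)(1+\bP^{-1})$, our matrix for odd $L$ has entries $M_{ij}+M_{i,j-1}$, and hence the same determinant.

In both cases $\sum_\alpha\phi_\alpha x^{k_\alpha}=D_L(x)$. As $\phi$ is a multiple of $\psi$, it follows that $D_L(x)=D_L(1)F_L(x)$. The number $D_L(1)$ is a classical determinant of Mills, Robbins and Rumsey \cite{MRR}. We evaluate it in Appendix~\ref{app:numbers} and find the reciprocal of the prefactor in \eqref{eq:even} or \eqref{eq:odd}. This completes the proof of Theorem~\ref{thm:main}.
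\end{proof}

\section{Conclusion}
Each geometry is governed by one local identity. On the cylinder it is the vanishing of a cell that is black on the left and white on the right, and on the strip it is \eqref{eq:key}. The cylinder argument also gives the law of the number of boundary loops in a convenient form: by \eqref{eq:beta}, $k_\alpha-1$ is binomial with $n-1$ trials and a $\mathrm{Beta}(n,n)$ success probability. We have not addressed the odd cylinder or the conjectured asymptotics on the strip, which are left open in \cite{dGJP} and are not part of Theorem~\ref{thm:main}.

\appendix
\section{Combinatorial numbers}\label{app:numbers}
For completeness we evaluate $D_L(1)$. The tools are standard: column operations encoded by power series, as in \cite{GX}, and a reduction to a Vandermonde determinant, as in \cite{Kratt}.

Put $\nu=-\frac12$ for even $L$ and $\nu=\frac12$ for odd $L$. By Pascal's rule, the entries of the matrix at $x=1$ are
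\[
\binom{i+j+\nu-\frac12}{2j-i}=\Res_{u=0}\,(1+u)^{\nu-\frac12}P^i\bP^{\,j}\,\frac{du}u
=\Res_{P=0}\,\frac{(1+u)^{3j+\nu+\frac12}}{1+2u}\,P^{i-2j}\,\frac{dP}P ,
\]
where we used $\bP=(1+u)^3/P^2$ and took $P$ as local coordinate. The residue vanishes for $j\le0<i$. Multiplying the integrand of column $j$ by a power series in $s=1/\bP=u^2/(1+u)$ with constant term $1$ therefore only adds multiples of earlier columns. We choose the series $(1+s)^{3j+\nu-1}(1-2s)\sqrt{1+s/4}$. Since
\[
1+s=\frac{1+P}{1+u},\qquad(1-2s)\sqrt{1+s/4}=\frac{(1+2u)(1-P/2)}{(1+u)^{3/2}},
\]
the new entry is the coefficient of $P^{2j-i}$ in $(1-P/2)(1+P)^{3j+\nu-1}$. This coefficient is
\[
\frac{(\nu+\frac{3i}2)\,\Gamma(3j+\nu)}{(2j-1)!\,\Gamma(n+j+\nu+1)}\;p_i(j),\qquad
p_i(z)=\prod_{r=1}^{i-1}(2z-r)\prod_{r=i+1}^n(z+\nu+r).
\]
The $p_i$ have degree $n-1$, so $\det p_i(z_j)$ is a constant multiple of $\prod_{i<j}(z_j-z_i)$. At $z_j=j/2$ the matrix is triangular. Hence
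\[
\det p_i(j)=2^{\binom n2}\prod_{i=1}^np_i(i/2)=\prod_{i=1}^n(i-1)!\prod_{1\le i<r\le n}(i+2r+2\nu),
\]
and so
\[
D_L(1)=\prod_{j=1}^n\frac{j!\;\Gamma(3j+2\nu+1)\,\Gamma(3j+\nu)}{(2j)!\;\Gamma(2j+2\nu+1)\,\Gamma(n+j+\nu+1)} .
\]
With $D_0=D_1=1$, this gives
\[
\frac{D_L(1)}{D_{L-2}(1)}=\frac{n!\;\Gamma(3n+2\nu+1)\,\Gamma(3n+\nu)\,\Gamma(n+\nu+1)}{(2n)!\;\Gamma(2n+2\nu+1)\,\Gamma(2n+\nu)\,\Gamma(2n+\nu+1)} .
\]
By $\Gamma(m+\frac12)=\sqrt\pi\,(2m)!/(4^mm!)$, the ratio equals
\[
(3n-1)\frac{(6n-3)!\,(2n-1)!}{(4n-1)!\,(4n-2)!}\quad(L=2n),\qquad
(3n+1)\frac{(6n)!\,(2n)!}{(4n)!\,(4n+1)!}\quad(L=2n+1).
\]
These are the reciprocals of the factor $k=n-1$ in \eqref{eq:even} and of the factor $k=n$ in \eqref{eq:odd}. The factor $k=0$ in \eqref{eq:odd} is $1$, so both prefactors equal $1/D_L(1)$.

\section{Results for small sizes}
These examples illustrate the two arguments and are not used in the proof.

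On the cylinder with $L=6$ one has $7F_6=2x+3x^2+2x^3$, and
\[
7G=(1-x)^5(2+3x+2x^2)=2-7x+7x^2-7x^5+7x^6-2x^7 .
\]
The terms $x^3$ and $x^4$ are absent, as Proposition~\ref{prop:row} requires.

On the strip with $L=4$, the functions $C_{(1,2)}$ and $C_{(1,3)}$ are the indicators of the nested pattern and of $\alpha_0$. The constant terms are $\CT I_{(1,2)}=\tau$ and $\CT I_{(1,3)}=1+\tau^2$. At $\tau=1$ this gives $\phi=(1,2)$ and $3F_4=x+2x^2$.

\end{document}
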